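\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\FL}{\mathcal{FL}}
\newcommand{\FLC}{\mathcal{FLC}}
\newcommand{\FLPC}{\mathcal{FLPC}}
\newcommand{\AF}{\mathcal{AF}}
\newcommand{\ftp}{\mathsf{ftp}}
\newcommand{\FTP}{\mathsf{FTP}}
\newcommand{\fpr}{\mathsf{fpr}}
\newcommand{\ep}{\mathsf{end}}
\newcommand{\Inf}{\mathsf{Inf}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\tow}{\mathfrak{t}}
\newcommand{\bit}{\mathsf{bit}}
\newcommand{\Snd}{\mathsf{snd}}
\newcommand{\Neq}{\mathsf{neq}}
\newcommand{\Eq}{\mathsf{eq}}
\newcommand{\Inc}{\mathsf{inc}}
\newcommand{\lf}{\mathrm{L}}
\newcommand{\rt}{\mathrm{R}}
\newcommand{\cS}{\mathcal{S}}
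\newcommand{\NExp}{\textup{\textsc{NExpTime}}}
\newcommand{\size}[1]{\lVert #1\rVert}

\title{On the Exact Complexity of Fluted Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of the $\ell$-variable fluted fragment with periodic counting: for every $\ell\ge 3$, its finite and general satisfiability problems are $(\ell{-}2)$-\NExp-complete. The upper bound is one exponential below that of Kojelis, and is new even for threshold counting. The lower bound needs neither counting nor equality. It replaces the $\lfloor \ell/2\rfloor$-\NExp{} lower bound of Pratt-Hartmann, Szwast and Tendera, and so closes the complexity gap for the fluted fragment itself, and for the adjacent fragment without equality. We also show that finitely satisfiable sentences have models of $(\ell{-}2)$-fold exponential size, and that this number of exponentials is optimal.
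\end{abstract}

\section{Introduction}

A first-order formula belongs to the \emph{fluted fragment} $\FL$ if the arguments of each atom are the most recently quantified variables, listed in their order of quantification. Adding quantifiers ``there are at least $n$'' gives the language $\FLC$. Adding quantifiers which place the number of witnesses in an arithmetic progression gives the \emph{fluted fragment with periodic counting}, $\FLPC$. For instance, ``Every library lends some reader an even number of books'' becomes
\[
\forall x_1\Big(\mathit{lib}(x_1)\to\exists x_2\big(\mathit{reader}(x_2)\wedge
\exists_{[0^{+2}]}x_3\,(\mathit{book}(x_3)\wedge \mathit{lends}(x_1,x_2,x_3))\big)\Big).
\]
A superscript $\ell$ on the name of a language restricts it to $\ell$ variables.

The fragment goes back to Quine \cite{quine} and Purdy \cite{purdy}. Its complexity is governed by the number of variables. Pratt-Hartmann, Szwast and Tendera \cite{pst} proved that, for $\ell\ge3$, satisfiability for $\FL^\ell$ is $\lfloor\ell/2\rfloor$-\NExp-hard and in $(\ell{-}2)$-\NExp. These bounds differ for all $\ell\ge5$, and the gap is still recorded in the recent overview by Ding \cite[Table~1]{ding}. The same gap occurs for the larger \emph{adjacent fragment} $\AF$ without equality \cite{bkp23}. With counting, the known upper bound is one exponential higher. Pratt-Hartmann \cite{ph21} placed $\FLC^\ell$ in $(\ell{-}1)$-\NExp, and Kojelis \cite{koj} extended this bound to the finite and general satisfiability problems for $\FLPC^\ell$. To our knowledge, the exact complexity of these two languages was not known for any $\ell\ge3$.

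In this paper we show that all of these problems are $(\ell{-}2)$-\NExp-complete for every $\ell\ge 3$ (Theorem~\ref{th:main} and Corollary~\ref{cor:af}). Table~\ref{tab} compares the result with earlier bounds.

\begin{table}[b]
\centering
\begin{tabular}{|l||c|c||c|}
\hline
 & earlier lower bound & earlier upper bound & exact value\\
\hline
$\FL^\ell$, no equality & $\lfloor\ell/2\rfloor$ \cite{pst} & $\ell-2$ \cite{pst} & $\ell-2$, Th.~\ref{th:main}\\
$\AF^\ell$, no equality & $\lfloor\ell/2\rfloor$ \cite{pst} & $\ell-2$ \cite{bkp23} & $\ell-2$, Cor.~\ref{cor:af}\\
$\FLC^\ell$ & $\lfloor\ell/2\rfloor$ \cite{pst} & $\ell-1$ \cite{ph21} & $\ell-2$, Th.~\ref{th:main}\\
$\FLPC^\ell$ & $\lfloor\ell/2\rfloor$ \cite{pst} & $\ell-1$ \cite{koj} & $\ell-2$, Th.~\ref{th:main}\\
\hline
\end{tabular}
\caption{Finite and general satisfiability for $\ell\ge3$. An entry $k$ means $k$-\NExp.}
\label{tab}
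\end{table}

Sections~\ref{sec:three} and~\ref{sec:more} contain the upper bound. The exponential is saved at three variables. There, an element is described by the set of 2-types it absorbs, and there are doubly exponentially many such sets. If only witnesses have to be preserved, it is enough to keep a few absorbers of each 2-type. Under periodic counting, however, deleting one element disturbs the residues seen by all the others. We show that all of these residues can be repaired provided that the deleted set satisfies a singly exponential number of congruences. The congruences come from the halving argument of communication complexity, due to Aho, Ullman and Yannakakis \cite{auy,yan}. A zero-sum theorem \cite{ebk,mesh} then lets us delete all but exponentially many elements.

Section~\ref{sec:lower} contains the lower bound. As in \cite{pst}, the bits of a large number are addressed by elements carrying smaller numbers, and can be read from either end of a tuple. In \cite{pst}, equality of numbers is reduced to equality of addresses, at a cost of two variables per exponential. We recurse on \emph{inequality} instead. Two numbers are certified to be distinct by naming one position at which they differ, as in the deterministic coin tossing of Cole and Vishkin \cite{cv}. That position can be checked against each number separately, and both checks can use the same additional variable.

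The closest earlier works are \cite{koj} and \cite{pst}. From the former we take the normal form, the rewiring arguments behind homogeneous models, and the variable reduction. From the latter we take the representation of numbers just mentioned. The main new steps are Lemmas~\ref{lem:thin} and~\ref{lem:neq}.

\section{Preliminaries}\label{sec:prelim}

Let $\N^*=\N\cup\{\aleph_0\}$, with cardinal addition, and let $[n]=\{0,\dots,n{-}1\}$. Put $\tow(0,n)=n$ and $\tow(k{+}1,n)=2^{\tow(k,n)}$. The class $k$-\NExp{} consists of the problems decidable in non-deterministic time $\tow(k,p(n))$ for some polynomial $p$. Hardness refers to polynomial-time many-one reductions.

For $n,p\in\N$ let $n^{+p}=\{n+ip\mid i\in\N\}$. The formula $\exists_{[n^{+p}]}x\,\theta$ holds if the number of elements satisfying $\theta$ lies in $n^{+p}$; in particular, that number must be finite. Signatures are finite and relational, and may contain proposition letters. The sets $\FLPC^{[k]}$, for $k\ge0$, are the smallest sets closed under Boolean operations such that
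\begin{enumerate}
\item $p(x_{k-j+1},\dots,x_k)\in\FLPC^{[k]}$ for each predicate $p$ of arity $j\le k$, equality included; and
\item if $\theta\in\FLPC^{[k+1]}$, then $\exists_{[n^{+p}]}x_{k+1}\,\theta\in\FLPC^{[k]}$.
\end{enumerate}
An $\FLPC^\ell$-sentence is a member of $\FLPC^{[0]}$ with no variables other than $x_1,\dots,x_\ell$. Numbers are written in binary, and $\size\varphi$ is the length of $\varphi$. Variables can be recovered from arities, so we often omit them, and write $\forall^k$ for $\forall x_1\cdots\forall x_k$. We may define
\[
\forall\theta:=\exists_{[0^{+0}]}\neg\theta,\qquad
\exists\theta:=\neg\exists_{[0^{+0}]}\theta,\qquad
\exists_{[\ge n]}\theta:=\exists_{[n^{+1}]}\theta\vee\neg\exists_{[0^{+1}]}\theta .
\]
For fixed $\ell$, this embeds $\FL^\ell$ and $\FLC^\ell$ in $\FLPC^\ell$ in polynomial time. The sentence $\neg\exists_{[0^{+1}]}\top$ has only infinite models, so finite and general satisfiability differ. Since $\FLPC$ translates into $\mathcal L_{\omega_1,\omega}$, every satisfiable sentence has a finite or countably infinite model. We consider only such structures.

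An $\FLPC^{\ell+1}$-sentence is in \emph{normal form} if it has the shape
\begin{equation}\label{eq:nf}
\bigwedge_{r\in I}\forall^\ell\big(\alpha_r\to\Q_r\,\gamma_r\big),
\end{equation}
where $\alpha_r\in\FLPC^{[\ell]}$ and $\gamma_r\in\FLPC^{[\ell+1]}$ are quantifier-free, and $\Q_r$ is $\exists_{[n_r^{+p_r}]}$ or $\neg\exists_{[n_r^{+p_r}]}$. A number in $\N^*$ \emph{satisfies} $\Q_r$ if it lies in $n_r^{+p_r}$ in the first case, and outside $n_r^{+p_r}$ in the second. The next lemma is from \cite{koj}; Appendix~\ref{app} recalls the argument.

\begin{lemma}\label{lem:nf}
Every $\FLPC^{\ell+1}$-sentence can be converted, in polynomial time, into a normal-form $\FLPC^{\ell+1}$-sentence satisfiable over the same domains.
\end{lemma}

Fix a signature. A \emph{fluted $k$-type} is a truth assignment to the atoms of $\FLPC^{[k]}$, which we identify with a conjunction of literals. The set of fluted $k$-types is $\FTP_k$, and $\ftp^\fA(\bar a)$ is the type of the tuple $\bar a$ in $\fA$. The \emph{endpoint} $\ep(\tau)\in\FTP_{k}$ of $\tau\in\FTP_{k+1}$ is obtained by dropping the literals of arity $k{+}1$ and shifting indices. Thus $\ep(\ftp^\fA(a\bar b))=\ftp^\fA(\bar b)$. If $\ftp^\fA(bc)=\pi$, we say that $b$ \emph{emits} $\pi$ and that $c$ \emph{absorbs} it. A \emph{profile} is a function $\FTP_2\to\N^*$. The profile $\fpr^\fA(b)$ of an element $b$ maps $\pi$ to $|\{c\in A\mid \ftp^\fA(bc)=\pi\}|$.

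\section{The Three-Variable Sub-fragment}\label{sec:three}

Throughout this section $\varphi$ is an $\FLPC^3$-sentence of the form~\eqref{eq:nf}, and types are taken over its signature. We first restate satisfiability of $\varphi$ as a problem about colouring pairs with 2-types. We then show how to shrink such colourings, and finally extract a certificate of exponential size.

A \emph{binary structure} interprets just those predicates of $\varphi$ that have arity at most two. An assignment of fluted 2-types to the pairs $bc$ over a non-empty set defines a binary structure provided that
\begin{itemize}
\item all the assigned types agree on proposition letters,
\item the endpoint of the type of $bc$ depends only on $c$, and
\item the type of $bc$ contains $x_1=x_2$ exactly when $b=c$.
\end{itemize}
Say that a profile $\rho$ \emph{supports} $\pi\in\FTP_2$ if there is a function $\zeta\colon\FTP_3\to\N^*$ such that
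\begin{itemize}
\item[(S1)] $\sum_{\tau:\,\ep(\tau)=\pi'}\zeta(\tau)=\rho(\pi')$ for every $\pi'\in\FTP_2$, and
\item[(S2)] $\sum_{\tau:\,\tau\models\gamma_r}\zeta(\tau)$ satisfies $\Q_r$ for every $r\in I$ with $\pi\models\alpha_r$.
\end{itemize}
A binary structure is \emph{coherent} if the profile of each element supports every type which that element absorbs.

The binary reduct of a model $\fA$ of $\varphi$ is coherent: for $\pi=\ftp^\fA(ab)$, let $\zeta(\tau)$ be the number of $c$ with $\ftp^\fA(abc)=\tau$. Conversely, take a coherent structure and a pair $ab$, and let $\zeta$ witness that the profile of $b$ supports the type of $ab$. By (S1), we can partition the domain into sets $A_\tau$ of size $\zeta(\tau)$ so that $bc$ has type $\ep(\tau)$ whenever $c\in A_\tau$. For such $c$, interpret the ternary predicates on $abc$ as $\tau$ prescribes. Different pairs $ab$ concern different triples, and (S2) makes the result a model of $\varphi$. We have proved:

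\begin{lemma}\label{lem:coh}
A binary structure expands to a model of $\varphi$ if and only if it is coherent.
\end{lemma}

Support depends on a profile only up to a threshold and a period. Let $P$ be twice the product of the non-zero $p_r$, and put
\[
C_0=1+\max_{r\in I}n_r,\qquad C=|\FTP_3|\cdot(C_0+P).
\]
Both $P$ and $C$ are at least $2$ and at most $2^{O(\size\varphi)}$. For $u,v\in\N^*$ and $t\in\N$, write $u\approx_t v$ if either $u=v$, or $u$ and $v$ are finite, at least $t$, and congruent modulo $P$. This equivalence relation is compatible with addition. Numbers related by $\approx_{C_0}$ satisfy the same $\Q_r$. Hence (S2) is preserved when values of $\zeta$ are replaced by $\approx_{C_0}$-equivalent ones.

\begin{lemma}\label{lem:approx}
Suppose that $\rho$ supports $\pi$.
\begin{enumerate}
\item If $\rho'(\pi')\approx_C\rho(\pi')$ for all $\pi'\in\FTP_2$, then $\rho'$ supports $\pi$.
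\item If the finite values of $\rho$ are at most $t$, then there is a witness $\zeta$ whose finite values are at most $\max(t,C)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take any witness $\zeta$. To \emph{reduce} a finite number is to replace it by the least $\approx_{C_0}$-equivalent one, which is below $C_0+P$.

For the first claim, consider in turn each $\pi'$ with $\rho(\pi')\ne\rho'(\pi')$. These two numbers are finite, at least $C$, and congruent modulo $P$. By (S1), some $\tau_0$ with endpoint $\pi'$ has $\zeta(\tau_0)\ge C_0$. Reduce $\zeta(\tau)$ for all $\tau$ with endpoint $\pi'$. The sum of these values is now below $C$, so it falls short of $\rho'(\pi')$ by a multiple of $P$. Add the difference to $\zeta(\tau_0)$, which is still at least $C_0$. This gives (S1) for $\rho'$, and keeps every value in its $\approx_{C_0}$-class.

For the second claim, reduce each finite $\zeta(\tau)$ for which $\rho(\ep(\tau))=\aleph_0$. The infinite sums in (S1) remain infinite, and all other finite values are at most $t$ by (S1).
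\end{proof}

The next two lemmas are purely combinatorial. In them, $\Pi$ is a set of $m\ge2$ \emph{colours} and $\lambda=\lfloor\log_2m\rfloor+1$, so that $m<2^\lambda$. Each element $c$ under consideration has a \emph{list} $L(c)\subseteq\Pi$, and we write $L(S)=\bigcup_{c\in S}L(c)$. In the application, colours will be 2-types and $L(c)$ will be the set of types absorbed by $c$. We allow partitions to have empty blocks. The first lemma adapts the halving argument of \cite{auy,yan}.

\begin{lemma}\label{lem:sep}
Let $G$ be a graph on $\Pi$, and let $A'$ be a set such that $L(c)$ is a clique of $G$ for every $c\in A'$. There is a non-empty family $\cS$ of at most $2^{\lambda^3}$ subsets of $A'$ with the following property. For every $R\subseteq\Pi$, the set $A'$ can be partitioned into blocks $S\in\cS$ such that each $L(S)$ meets at most one connected component of the induced subgraph $G[R]$.
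\end{lemma}
\begin{proof}
Let $N(v)$ consist of the vertex $v$ and its neighbours. Call $R_0,R_1\subseteq\Pi$ \emph{separated} if they are disjoint and no edge joins them. Call a set $S$ \emph{pure} for $R_0,R_1$ if $L(S)$ does not meet both. We prove the following by induction on $j$.

\begin{quote}
For all $X\subseteq A'$ and $Y\subseteq\Pi$ with $|Y|<2^j$, there is a non-empty family $\cS_j(X,Y)$ of at most $(m{+}1)^j$ subsets of $X$ such that, whenever $R_0,R_1$ are separated and $L(X)\cap R_1\subseteq Y$, the set $X$ can be partitioned into pure members of $\cS_j(X,Y)$.
\end{quote}

If $j=0$, then $Y=\emptyset$ and the family $\{X\}$ suffices. For $j>0$ put
\[
H=\{v\in\Pi : |N(v)\cap Y|>|Y|/2\},\qquad X_*=\{c\in X: L(c)\subseteq H\}.
\]
Partition $X\setminus X_*$ into sets $X_v$, for $v\in\Pi\setminus H$, so that $v\in L(c)$ whenever $c\in X_v$. Define
\[
\cS_j(X,Y)=\{X_*\}\ \cup\bigcup_{v\notin H}\cS_{j-1}\big(X_v,\,Y\cap N(v)\big)\ \cup\bigcup_{v\in H}\cS_{j-1}\big(X_*,\,Y\setminus N(v)\big).
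\]
Each second argument on the right has at most $|Y|/2<2^{j-1}$ elements. The family has at most $1+m(m{+}1)^{j-1}\le(m{+}1)^j$ members.

Let $R_0,R_1$ be as in the claim. For $v\notin H$ we have $L(X_v)\subseteq N(v)$, because lists are cliques. So $L(X_v)\cap R_1\subseteq Y\cap N(v)$, and the induction hypothesis partitions $X_v$. If $R_0\cap H=\emptyset$, then $X_*$ is itself pure. Otherwise pick $v\in R_0\cap H$. Then $R_1\cap N(v)=\emptyset$, so $L(X_*)\cap R_1\subseteq Y\setminus N(v)$, and the induction hypothesis partitions $X_*$. This proves the claim.

Let $\cS$ consist of all intersections of $\lambda$ members of $\cS_\lambda(A',\Pi)$, with repetitions allowed. Then $|\cS|\le(m{+}1)^{\lambda^2}\le2^{\lambda^3}$. Given $R$, label the components of $G[R]$ by distinct strings of $\lambda$ bits. Each bit position splits $R$ into two separated sets, for which the claim provides a partition of $A'$. The common refinement of these $\lambda$ partitions is as required, since any two components differ in some position.
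\end{proof}

We shall use the following zero-sum theorem \cite{ebk,mesh}. If $e$ is the largest order of an element of a finite abelian group $\mathbb G$, then every sequence of more than $e(1+\log(|\mathbb G|/e))$ elements of $\mathbb G$ has a non-empty subsequence with sum zero. In particular, for $d\ge1$:
\begin{equation}\label{eq:zs}
\text{any sequence of more than $dP^2$ vectors in $(\mathbb Z/P\mathbb Z)^d$ has such a subsequence.}
\end{equation}

A \emph{colouring} of a set $B$ is a map $f\colon B\to\Pi$ with $f(c)\in L(c)$ for all $c\in B$. The point of the next lemma is that a single small set $B$ serves all colourings.

\begin{lemma}\label{lem:thin}
Let $A$ be a finite set of elements with lists, and let $E\subseteq A$. There is a set $B$ with $E\subseteq B\subseteq A$ and
\[
|B|\le|E|+2^{\lambda^3}\big(2m^3(C+2P)+P^2\big)
\]
such that, for every colouring $f$ of $A$ and every $b\in B$, some colouring $g$ of $B$ satisfies $g(b)=f(b)$ and $|g^{-1}(\pi)|\approx_C|f^{-1}(\pi)|$ for all $\pi\in\Pi$.
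\end{lemma}
\begin{proof}
Put $M=m(C+2P)$. A \emph{sample} of a set $X$ is a subset of size $\min(|X|,M)$. Thus a sample which omits some element of $X$ has exactly $M$ elements. Let $A_\pi=\{c\in A\mid\pi\in L(c)\}$.

\emph{Choosing $B$.} Fix a sample of $A_\pi\cap A_{\pi'}$ for each pair of distinct colours, and let $K$ be the union of $E$ and these samples. Let $G$ be the graph on $\Pi$ which joins distinct $\pi,\pi'$ when $|A_\pi\cap A_{\pi'}|\ge M$. The list of each element of $A'=A\setminus K$ is then a clique of $G$. Let $\cS$ be given by Lemma~\ref{lem:sep}. Fix a sample of $S\cap A_\pi$ for each $S\in\cS$ and $\pi\in\Pi$, and let $K'$ be the union of these samples. Choose an inclusion-maximal set $W\subseteq A'\setminus K'$ such that
\begin{equation}\label{eq:W}
|W\cap S|\equiv0\pmod P\qquad\text{for all }S\in\cS,
\end{equation}
and put $B=A\setminus W$. Associate with each element its vector of memberships in the sets of $\cS$. By \eqref{eq:zs} and maximality, at most $|\cS|P^2$ elements of $A'\setminus K'$ lie outside $W$. Hence $|B|\le|E|+m^2M+|\cS|mM+|\cS|P^2$, which is within the stated bound.

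Now fix $f$ and $b$. Let $R=\{\pi:|f^{-1}(\pi)|\ge C\}$, and partition $A'$ into blocks as in Lemma~\ref{lem:sep}. Choose $F\subseteq A$ containing $b$ and containing exactly $\min(C,|f^{-1}(\pi)|)$ elements of each colour $\pi$. Then $|F|\le mC$ and $f(A\setminus F)\subseteq R$.

\emph{Restoring thresholds.} Suppose $c\in F\cap W$ lies in the block $S$. Since $c\in S\cap A_{f(c)}$ and $c\notin K'$, the sample of $S\cap A_{f(c)}$ has $M\ge|F|$ elements, all of them in $B$. We can therefore choose pairwise distinct \emph{substitutes} $c^*\in B\setminus F$, for $c\in F\cap W$, such that $c^*$ is in the block of $c$ and $f(c)\in L(c^*)$. Indeed, each choice has to avoid only $F\setminus W$ and the earlier substitutes, which are fewer than $|F|$ elements in all.

Let $F^*$ be the set of substitutes and put $F'=(F\setminus W)\cup F^*$. Define a colouring $g_0$ of $B$ by $g_0(c^*)=f(c)$ on $F^*$, and $g_0=f$ elsewhere. Each colour occurs as often on $F'$ under $g_0$ as on $F$ under $f$. Moreover, $A\setminus F$ is the disjoint union of $B\setminus F'$ and $D=(W\setminus F)\cup F^*$. Therefore
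\begin{equation}\label{eq:diff}
|f^{-1}(\pi)|-|g_0^{-1}(\pi)|=|D\cap f^{-1}(\pi)|\qquad\text{for all }\pi\in\Pi.
\end{equation}
As $f(D)\subseteq R$, this difference is zero for $\pi\notin R$. Note that $D\subseteq A'$. For each block $S$ we have $|D\cap S|=|W\cap S|$, which is divisible by $P$ by \eqref{eq:W}. Also, $f(D\cap S)\subseteq L(S)\cap R$ meets at most one component of $G[R]$. Summing \eqref{eq:diff} over a component $\kappa$ of $G[R]$, we obtain
\begin{equation}\label{eq:comp}
|g_0^{-1}(\kappa)|\equiv|f^{-1}(\kappa)|\pmod P.
\end{equation}

\emph{Restoring residues.} Choose a rooted spanning tree in each component of $G[R]$. These trees have fewer than $m$ edges altogether. For each tree edge $e=\{\pi,\pi'\}$ in turn, choose a set
\[
Z_e\subseteq(B\cap A_\pi\cap A_{\pi'})\setminus F'
\]
of $P$ elements which all have the same $g_0$-colour, disjoint from the sets chosen before. This is possible by the pigeonhole principle: the sample of $A_\pi\cap A_{\pi'}$ has $M$ elements, of which at least $M-mC-mP=mP$ are still available. The $g_0$-colour of $Z_e$ lies in $R$.

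First recolour the whole of each $Z_e$ with the parent end of $e$. No colour count changes modulo $P$. Next visit the non-root vertices $\pi$, children before parents. If $e$ joins $\pi$ to its parent, recolour between $0$ and $P-1$ elements of $Z_e$ with $\pi$, so that the count of $\pi$ becomes congruent to $|f^{-1}(\pi)|$. This affects only the counts of $\pi$ and its parent, and preserves \eqref{eq:comp}. At the end, every non-root has the correct residue, and hence, by \eqref{eq:comp}, so does every root.

Let $g$ be the resulting colouring. Colours outside $R$ occur exactly as often as under $f$. Colours in $R$ have the correct residues, and occur at least $C$ times because $g$ agrees with $g_0$ on $F'$. Finally, $b\in F\setminus W$, so $g(b)=f(b)$.
\end{proof}

We return to $\varphi$, taking $\Pi=\FTP_2$. An infinite model will be described by a finite structure in which some elements are marked for infinite repetition. Consider a triple $(\fB,U,(\rho_b)_{b\in B})$, where $\fB$ is a finite binary structure, $U\subseteq B$, and each $\rho_b$ is a profile. Write $\Inf(\rho)=\{\pi\mid\rho(\pi)=\aleph_0\}$. Say that $c\in B$ \emph{accepts} $\pi$ if $\ep(\pi)=\ftp^\fB(c)$ and $\rho_c$ supports $\pi$. The triple is a \emph{certificate} if, for every $b\in B$:
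\begin{itemize}
\item[(C1)] each $c\in B$ accepts $\ftp^\fB(bc)$;
\item[(C2)] $\rho_b$ agrees with $\fpr^\fB(b)$ outside $\Inf(\rho_b)$;
\item[(C3)] each $\pi\in\Inf(\rho_b)$ contains $x_1\ne x_2$ and is accepted by some $u\in U$; and
\item[(C4)] each $u\in U$ accepts some $\pi\in\Inf(\rho_b)$.
\end{itemize}

Suppose $\varphi$ has a model, and let $\fA$ be its binary reduct, which is coherent. We extract a small certificate. Let $L(c)$ be the set of types absorbed by $c$ in $\fA$. Equality of lists divides $A$ into finitely many \emph{classes}. Choose a representative of each class, and write $\hat b$ for the representative of the class of $b$. As in the construction of globally homogeneous models in \cite{koj}, we let $b$ copy the behaviour of $\hat b$. Let $t_b$ be the permutation of $A$ which exchanges $b$ with $\hat b$ and fixes everything else, and put
\[
f_b(c)=\ftp^\fA(\hat b\,t_b(c)).
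\]
Since $t_b$ preserves lists, $f_b$ is a colouring of $A$. It uses each colour $\pi$ exactly $\fpr^\fA(\hat b)(\pi)$ times, and $f_b(c)$ contains $x_1=x_2$ exactly when $c=b$.

For each colour which belongs to the list of some infinite class, choose one element of one such class. Let $U$ be the set of chosen elements. Thus $|U|\le m$, and $U=\emptyset$ if $A$ is finite. Let $A_0$ consist of $U$, the representatives, and all $c$ such that some representative $\hat b$ emits $\ftp^\fA(\hat bc)$ only finitely often. This set is finite. For $b\in A_0$, the permutation $t_b$ preserves $A_0$, so each finite set $f_b^{-1}(\pi)$ is contained in $A_0$.

Apply Lemma~\ref{lem:thin} to $A_0$, with $E$ consisting of $U$ and one representative. As $\lambda=O(\size\varphi)$, we obtain a non-empty set $B\supseteq U$ of size $2^{O(\size\varphi^3)}$. For $b\in B$, let $g_b$ be the colouring which the lemma provides for $b$ and the restriction of $f_b$ to $A_0$. Counts equal to $0$ or $1$ are preserved exactly, because $C\ge2$. Together with $g_b(b)=f_b(b)$, this shows that $g_b(c)$ contains $x_1=x_2$ exactly when $c=b$. Every type in $L(c)$ has endpoint $\ftp^\fA(c)$. Hence setting $\ftp^\fB(bc)=g_b(c)$ defines a binary structure $\fB$. Put
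\[
\rho_b(\pi)=\begin{cases}\aleph_0&\text{if $f_b^{-1}(\pi)$ is infinite,}\\ |g_b^{-1}(\pi)|&\text{otherwise.}\end{cases}
\]
Then $\rho_b(\pi)\approx_C\fpr^\fA(\hat b)(\pi)$ for all $\pi$. By coherence and Lemma~\ref{lem:approx}, each $b\in B$ accepts every type in $L(\hat b)=L(b)$. This gives (C1), and (C2) holds by definition. A colour which $f_b$ uses infinitely often contains $x_1\ne x_2$, and occurs on some infinite class. It therefore lies in $L(u)$ for some $u\in U$, which gives (C3). Finally, the class of any $u\in U$ is infinite, so $f_b$ uses some colour of $L(u)$ infinitely often. This gives (C4), and we have shown:

\begin{lemma}\label{lem:cert1}
If $\varphi$ is satisfiable, then it has a certificate with $|B|\le2^{O(\size\varphi^3)}$. If $\varphi$ is finitely satisfiable, then it has such a certificate with $U=\emptyset$.
\end{lemma}

For the converse we unfold the marked elements.

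\begin{lemma}\label{lem:cert2}
If $(\fB,U,(\rho_b)_{b\in B})$ is a certificate, then $\varphi$ has a model whose domain is the disjoint union $A$ of $B$ and $U\times\N$.
\end{lemma}
\begin{proof}
Put $\hat b=b$ for $b\in B$, and $\hat a=u$ for $a=(u,i)$. For each $b\in B$ define $f_b\colon A\to\FTP_2$ as follows. For $c\in B$, let $f_b(c)=\ftp^\fB(bc)$. On $\{u\}\times\N$, let $f_b$ take precisely those values in $\Inf(\rho_b)$ which $u$ accepts, each infinitely often. There is at least one such value by (C4). By (C1)--(C3), the type $f_b(c)$ is accepted by $\hat c$, it contains $x_1=x_2$ exactly when $c=b$, and $|f_b^{-1}(\pi)|=\rho_b(\pi)$ for all $\pi$.

For $a\in A$, let $t_a$ exchange $a$ with $\hat a$, and assign to each pair $ac$ the type $f_{\hat a}(t_a(c))$. This type contains $x_1=x_2$ exactly when $c=a$. It is accepted by $\hat c$, since $\widehat{t_a(c)}=\hat c$. In particular, its endpoint is $\ftp^\fB(\hat c)$. We have thus defined a binary structure. In it, each $c$ has profile $\rho_{\hat c}$ and absorbs only types supported by $\rho_{\hat c}$. The structure is coherent, and Lemma~\ref{lem:coh} applies.
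\end{proof}

The decision procedure is now as follows. Convert the input to a normal-form sentence $\varphi$. Guess a triple $(\fB,U,(\rho_b)_{b\in B})$ within the bound of Lemma~\ref{lem:cert1}, with $U=\emptyset$ if finite satisfiability is at issue. By (C2), the finite values of the profiles can be taken to be at most $|B|$. Acceptance occurs only positively in (C1)--(C4), so we may guess a witness $\zeta$ for each instance that is needed. By Lemma~\ref{lem:approx}, finite values up to $\max(|B|,C)$ suffice. All of this can be written down and checked in time $2^{O(\size\varphi^3)}$. Lemmas~\ref{lem:cert1} and~\ref{lem:cert2} give correctness, and we obtain:

\begin{theorem}\label{th:three}
The finite and general satisfiability problems for $\FLPC^3$ are in \NExp. Every finitely satisfiable $\FLPC^3$-sentence $\varphi$ has a model of size $2^{\size\varphi^{O(1)}}$.
\end{theorem}

\section{More Than Three Variables}\label{sec:more}

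To pass to more variables we use the reduction of Kojelis \cite[Section~4]{koj}, stopping at three variables instead of two. We recall it for completeness. Let $\ell\ge3$, and let $\varphi$ be an $\FLPC^{\ell+1}$-sentence of the form~\eqref{eq:nf}. Below, $\pi$ ranges over $\FTP_\ell$ and $\tau,\tau'$ range over $\FTP_{\ell+1}$. Take fresh predicates $q_\pi$ of arity $\ell{-}1$ and $s_{\pi,\tau}$ of arity $\ell$. Let $\psi\in\FLPC^\ell$ be the conjunction of
\begin{align}
&\bigwedge_\pi\forall^\ell(\pi\to q_\pi)\ \wedge\ \bigwedge_{\pi,\tau}\forall^\ell\big(s_{\pi,\tau}\to\ep(\tau)\big),\tag{$\psi_1$}\\
&\bigwedge_\pi\forall^{\ell-1}\Big(q_\pi\to\forall\big(\bigvee_\tau s_{\pi,\tau}\wedge\bigwedge_{\tau\ne\tau'}\neg(s_{\pi,\tau}\wedge s_{\pi,\tau'})\big)\Big),\tag{$\psi_2$}\\
&\bigwedge_{r\in I}\ \bigwedge_{\pi\models\alpha_r}\forall^{\ell-1}\Big(q_\pi\to\Q_r\bigvee_{\tau\models\gamma_r}s_{\pi,\tau}\Big).\tag{$\psi_3$}
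\end{align}

Suppose $\fA\models\varphi$. Make $q_\pi$ true of $\bar b\in A^{\ell-1}$ if $\ftp^\fA(a\bar b)=\pi$ for some $a$. In that case fix one such $a$, and make $s_{\pi,\tau}$ true of $\bar bc$ exactly when $\ftp^\fA(a\bar bc)=\tau$. In all other cases let the new predicates be false. Then $\psi_1$ and $\psi_2$ hold by construction, and $\psi_3$ holds because $a\bar b$ satisfies each $\alpha_r\to\Q_r\gamma_r$.

Conversely, take a model of $\psi$ and a tuple $a\bar b$ of type $\pi$ over the signature of $\varphi$. By $\psi_1$ and $\psi_2$, each $\bar bc$ satisfies exactly one $s_{\pi,\tau}$, and $\ep(\tau)$ is the type of $\bar bc$. Interpret the predicates of arity $\ell{+}1$ so that $a\bar bc$ has type $\tau$. By $\psi_3$, the tuple $a\bar b$ then satisfies each $\alpha_r\to\Q_r\gamma_r$. This establishes:

\begin{lemma}[\cite{koj}]\label{lem:red}
The sentences $\varphi$ and $\psi$ are satisfiable over the same domains, and $\psi$ is computable in time $2^{O(\size\varphi)}$.
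\end{lemma}

Starting from an $\FLPC^\ell$-sentence $\varphi$, apply Lemmas~\ref{lem:nf} and~\ref{lem:red} alternately, $\ell-3$ times each. In time $\tow(\ell{-}3,\size\varphi^{O(1)})$ we reach an $\FLPC^3$-sentence satisfiable over the same domains. Theorem~\ref{th:three} now yields:

\begin{theorem}\label{th:upper}
Fix $\ell\ge3$. The finite and general satisfiability problems for $\FLPC^\ell$ are in $(\ell{-}2)$-\NExp. Every finitely satisfiable $\FLPC^\ell$-sentence $\varphi$ has a model of size at most $\tow(\ell{-}2,\size\varphi^{O(1)})$.
\end{theorem}

\section{Large Numbers With Few Variables}\label{sec:lower}

We now show that Theorem~\ref{th:upper} is optimal. No formula in this section uses counting or equality. Fix $h\ge1$; we shall work with $h+2$ variables. Let $n\ge1$ be a parameter and put $N_k=\tow(k,n)$. For $k\ge1$, a number $y\in[N_k]$ has binary digits $\bit_i(y)$ indexed by $i\in[N_{k-1}]$, with $\bit_0$ the least significant. We write $\oplus$ for exclusive disjunction and $x_{i..j}$ for $x_i\cdots x_j$.

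It is convenient to write \emph{forward} sentences. These are formed like fluted ones, except that in the context $x_1,\dots,x_k$ we allow every atom $p(x_{i..j})$ with $1\le i\le j\le k$. They reduce to fluted sentences by padding \cite{pst,bj}. If $p$ has arity $r$ and $d=k-j>0$, replace the atom by $p_d(x_{i..k})$, where $p_d$ is fresh, and add the fluted conjunct
\[
\forall x_{1..r}\Big(\big(p(x_{1..r})\to\forall x_{r+1..r+d}\;p_d(x_{1..r+d})\big)\wedge\big(\neg p(x_{1..r})\to\forall x_{r+1..r+d}\;\neg p_d(x_{1..r+d})\big)\Big).
\]
Since $r+d\le k$, no new variables are needed. The translation takes polynomial time and preserves satisfiability over each domain.

Numbers will be attached to tuples as well as to elements. Let $w\ge1$. A \emph{$1$-register of width $w$} is a list $X=(X^0,\dots,X^{n-1})$ of $w$-ary predicates. For $k\ge2$, a \emph{$k$-register of width $w$} is a pair $X=(X^\lf,X^\rt)$ of $(w{+}1)$-ary predicates. For each $k$ with $1\le k\le h$ we reserve a $k$-register $V_k$ of width $1$, which will supply addresses for the next level.

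By induction on $k$, we define when a $k$-register $X$ \emph{stores} a function $F\colon A^w\to[N_k]$ in $\fA$, and when $\fA$ is \emph{$k$-full}. Every structure is $0$-full.
\begin{itemize}
\item A $1$-register $X$ stores $F$ if $\fA\models X^i(\bar a)\iff\bit_i(F(\bar a))=1$ for all $\bar a$ and $i$.
\item If $k\ge2$ and $\fA$ is $(k{-}1)$-full, then a $k$-register $X$ stores $F$ if, for all $\bar a$ and $b$,
\[
\fA\models X^\lf(b\bar a)\iff\bit_{V_{k-1}(b)}(F(\bar a))=1\iff\fA\models X^\rt(\bar ab).
\]
\item A register $X$ is \emph{sound} if it stores some function, whose values we then write $X(\bar a)$.
\item $\fA$ is $k$-full if it is $(k{-}1)$-full and $V_k$ stores a surjection $A\to[N_k]$.
\end{itemize}
The stored function is unique, since every address is the value of some element. Also, in a $(k{-}1)$-full structure any function $A^w\to[N_k]$ can be stored in a fresh $k$-register. For width $1$, soundness and fullness correspond to the properties called harmony and covering in \cite{pst}.

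The sentences below contain \emph{auxiliary} predicates. We say that a sentence \emph{expresses} a property over a class of structures if a structure in the class has the property exactly when the auxiliary predicates can be interpreted in it so as to make the sentence true. Each occurrence of such a sentence is given its own fresh auxiliary predicates, so these interpretations never conflict.

\begin{lemma}\label{lem:neq}
Let $1\le k\le h$ and $w\ge1$.
\begin{enumerate}
\item[\textup{(a)}] For each $k$-register $X$ of width $w$, there is a forward sentence $\Snd(X)$ with at most $w+k$ variables which expresses, over $(k{-}1)$-full structures, that $X$ is sound.
\item[\textup{(b)}] Let $X,Y$ be $k$-registers of widths $u,v\le w$, and let $\theta(x_{1..w})$ be a quantifier-free forward formula. There is a forward sentence $\Neq_w(\theta;X,Y)$ with at most $w+k-1$ variables which expresses, over $(k{-}1)$-full structures in which $X$ and $Y$ are sound, that
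\begin{equation}\label{eq:neq}
X(a_{1..u})\ne Y(a_{w-v+1..w})\qquad\text{for every $a_{1..w}$ satisfying $\theta$.}
\end{equation}
\end{enumerate}
For fixed $k$ and $w$, both sentences are computable in time polynomial in $n$ and $\size\theta$.
\end{lemma}
\begin{proof}
We use induction on $k$, for all $w$ simultaneously. For $k=1$, let $\Snd(X)$ be $\top$, and let $\Neq_w(\theta;X,Y)$ be
\[
\forall x_{1..w}\Big(\theta\to\bigvee_{i<n}\big(X^i(x_{1..u})\oplus Y^i(x_{w-v+1..w})\big)\Big).
\]
Now let $k\ge2$. Write $V$ for $V_{k-1}$. In the structures under consideration, $V$ is a sound $(k{-}1)$-register which takes every value in $[N_{k-1}]$.

For (a), define
\[
\Snd(X):=\Neq_{w+2}\big(X^\lf(x_{1..w+1})\oplus X^\rt(x_{2..w+2});\,V,V\big).
\]
This uses at most $(w+2)+(k-1)-1=w+k$ variables. It expresses that $X^\lf(b\bar a)$ and $X^\rt(\bar ac)$ have the same truth value whenever $V(b)=V(c)$. A sound register has this property. Conversely, suppose that the property holds, and fix $\bar a$ and $i\in[N_{k-1}]$. All the atoms $X^\lf(b\bar a)$ and $X^\rt(\bar ac)$ with $V(b)=V(c)=i$ then share one truth value. Taking that value as $\bit_i(F(\bar a))$ defines a function $F$ stored by $X$.

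For (b), take an auxiliary $(k{-}1)$-register $D$ of width $w$ and an auxiliary $w$-ary predicate $s$. The register will name a position at which the two numbers differ, and $s$ will give the bit of the first number at that position. Let $\Neq_w(\theta;X,Y)$ be the conjunction of
\begin{align}
&\Snd(D),\label{eq:n1}\\
&\Neq_{w+1}\Big(\theta(x_{2..w+1})\wedge\big(X^\lf(x_{1..u+1})\oplus s(x_{2..w+1})\big);\,V,D\Big),\label{eq:n2}\\
&\Neq_{w+1}\Big(\theta(x_{1..w})\wedge\big(Y^\rt(x_{w-v+1..w+1})\leftrightarrow s(x_{1..w})\big);\,D,V\Big).\label{eq:n3}
\end{align}
All three are sentences of level $k-1$. By the induction hypothesis, each uses at most $w+k-1$ variables.

Suppose they hold. Then $D$ is sound by \eqref{eq:n1}. Let $\bar a=a_{1..w}$ satisfy $\theta$, put $i=D(\bar a)$, and choose $b$ with $V(b)=i$. Applying \eqref{eq:n2} to the tuple $b\bar a$, we see that $\bit_i(X(a_{1..u}))=1$ if and only if $s(\bar a)$ holds. Applying \eqref{eq:n3} to $\bar ab$, we see that $\bit_i(Y(a_{w-v+1..w}))=1$ if and only if $s(\bar a)$ fails. Hence \eqref{eq:neq} holds.

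Conversely, assume \eqref{eq:neq}. For each $\bar a$ satisfying $\theta$, let $D(\bar a)$ be a position at which the two numbers differ, and make $s(\bar a)$ true exactly when the first number has a $1$ there. For all other $\bar a$, let $D(\bar a)=0$ and make $s(\bar a)$ false. Store this function in $D$. If $\bar a$ satisfies $\theta$ and $V(b)=D(\bar a)$, then $X^\lf(b\,a_{1..u})$ agrees with $s(\bar a)$, while $Y^\rt(a_{w-v+1..w}\,b)$ disagrees with it. So the properties expressed by \eqref{eq:n1}--\eqref{eq:n3} all hold, and the induction hypothesis interprets the remaining auxiliary predicates.

The recursion has depth at most $k$ and branches at most three ways. Each step adds a bounded number of atoms to $\theta$. This gives the time bound.
\end{proof}

Equality and incrementation are needed only for registers of width $1$, and both reduce to inequality of addresses. Let $X,Y$ be $k$-registers of width $1$ and let $r$ be a binary predicate. Define
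\[
\Eq(r;X,Y):=\begin{cases}
\forall x_1x_2\big(r(x_1x_2)\to\bigwedge_{i<n}(X^i(x_1)\leftrightarrow Y^i(x_2))\big)&\text{if }k=1,\\[3pt]
\Neq_4\big(r(x_2x_3)\wedge(X^\lf(x_1x_2)\oplus Y^\rt(x_3x_4));\,V_{k-1},V_{k-1}\big)&\text{if }k\ge2.
\end{cases}
\]
The second line says that, along $r$, bits with the same address agree. Thus, over $(k{-}1)$-full structures in which $X$ and $Y$ are sound, $\Eq(r;X,Y)$ expresses that $X(a)=Y(b)$ whenever $r(ab)$ holds. It uses at most $4+(k-1)-1=k+2$ variables.

For incrementation, reserve also a $k$-register $S_k$ of width $1$ and a unary predicate $z_k$, for $1\le k\le h$. Call a structure \emph{$k$-arithmetic} if it is $k$-full and, for $1\le j\le k$,
\begin{itemize}
\item $S_j$ stores the function $a\mapsto (V_j(a)+1)\bmod N_j$, and
\item $z_j$ holds of exactly those $a$ with $V_j(a)=0$.
\end{itemize}
For $y,y'\in[N_k]$, we have $y'=(y+1)\bmod N_k$ if and only if $\bit_0(y)\ne\bit_0(y')$ and, for all $i<N_{k-1}-1$,
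\begin{equation}\label{eq:carry}
\bit_{i+1}(y)\ne\bit_{i+1}(y')\iff\bit_i(y)=1\text{ and }\bit_i(y')=0.
\end{equation}
For $k=1$, let $\Inc(X,Y)$ state this directly:
\[
\forall x_1\Big((X^0\oplus Y^0)\wedge\bigwedge_{i<n-1}\big((X^{i+1}\oplus Y^{i+1})\leftrightarrow(X^i\wedge\neg Y^i)\big)\Big),
\]
where every atom has argument $x_1$. For $k\ge2$, let $\Inc(X,Y)$ be
\[
\forall x_1x_2\big(z_{k-1}(x_2)\to(X^\rt(x_1x_2)\oplus Y^\rt(x_1x_2))\big)\ \wedge\ \Neq_3(\theta;S_{k-1},V_{k-1}),
\]
where
\[
\theta:=\neg z_{k-1}(x_3)\wedge\Big(\big(X^\rt(x_2x_3)\oplus Y^\rt(x_2x_3)\big)\oplus\big(X^\lf(x_1x_2)\wedge\neg Y^\lf(x_1x_2)\big)\Big).
\]
In a $(k{-}1)$-arithmetic structure, $S_{k-1}(b)=V_{k-1}(c)\ne0$ holds exactly when $V_{k-1}(c)=V_{k-1}(b)+1$. So the second conjunct, applied to such triples $bac$, gives \eqref{eq:carry} for $y=X(a)$, $y'=Y(a)$ and $i=V_{k-1}(b)$, and it constrains no other triples. Thus, over $(k{-}1)$-arithmetic structures in which $X$ and $Y$ are sound, $\Inc(X,Y)$ expresses that $Y(a)=(X(a)+1)\bmod N_k$ for all $a$. It uses at most $k+1$ variables.

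We can now force all addresses to exist, one level at a time. Let $\xi_1$ be $\bigwedge_{i<n}\neg V_1^i(x_1)$, and for $k\ge2$ let $\xi_k$ be $\forall x_2\neg V_k^\rt(x_1x_2)$. With $r_k$ an auxiliary binary predicate, put $\Gamma_0:=\top$ and
\begin{align*}
\Gamma_k:={}&\Gamma_{k-1}\wedge\Snd(V_k)\wedge\Snd(S_k)\wedge\Inc(V_k,S_k)\wedge\forall x_1(z_k(x_1)\leftrightarrow\xi_k)\\
&\wedge\exists x_1z_k(x_1)\wedge\forall x_1\exists x_2\,r_k(x_1x_2)\wedge\Eq(r_k;S_k,V_k).
\end{align*}
This sentence has at most $k+2$ variables. By induction, a model of $\Gamma_k$ is $(k{-}1)$-arithmetic. The first line then makes $V_k$ and $S_k$ sound, and gives $S_k$ and $z_k$ their intended meanings. By the second line, the range of $V_k$ contains $0$ and is closed under successor modulo $N_k$. So the model is $k$-arithmetic. Conversely, in a $k$-arithmetic structure we may interpret $r_k$ as $\{ab\mid S_k(a)=V_k(b)\}$. The properties expressed by all the conjuncts then hold.

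Finally, any set with at least $N_h$ elements is the domain of an $h$-arithmetic structure. For $k=1,\dots,h$ in turn, store a surjection onto $[N_k]$ in $V_k$, and interpret $S_k$ and $z_k$ accordingly. We have shown:

\begin{lemma}\label{lem:gamma}
The forward sentence $\Gamma_h$ has at most $h+2$ variables, is computable in time polynomial in $n$, and expresses that a structure is $h$-arithmetic. It is satisfiable over a set $A$ if and only if $|A|\ge\tow(h,n)$.
\end{lemma}

For hardness we use bounded tiling. An instance consists of a finite set $\mathcal T$ of tiles, relations $\mathcal H,\mathcal V\subseteq\mathcal T^2$, a number $n$ in unary, and a word $t_0\cdots t_{q-1}$ over $\mathcal T$ with $1\le q\le n$. A \emph{solution} is a map $T\colon(\mathbb Z/N_h\mathbb Z)^2\to\mathcal T$ such that $T(i,0)=t_i$ for $i<q$ and, for all $i,j$,
\[
(T(i,j),T(i{+}1,j))\in\mathcal H,\qquad (T(i,j),T(i,j{+}1))\in\mathcal V.
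\]
Deciding whether an instance has a solution is $h$-\NExp-hard, by the standard simulation of Turing machines on a torus \cite[Section~6.1]{bgg}.

Given an instance, take $h$-registers $X,X',Y,Y'$ of width $1$, binary predicates $\mathit{hor},\mathit{ver},d$, and unary predicates $p_t$ (for $t\in\mathcal T$) and $o_i$ (for $i<q$). We write a forward sentence $\varphi:=\varphi_1\wedge\dots\wedge\varphi_5$. The first conjunct gives every element $a$ a \emph{position} $(X(a),Y(a))$:
\begin{equation}\tag{$\varphi_1$}
\Gamma_h\wedge\bigwedge_{Z\in\{X,X',Y,Y'\}}\Snd(Z)\ \wedge\ \Inc(X,X')\wedge\Inc(Y,Y').
\end{equation}
The second provides neighbours at the next position in each direction:
\begin{equation}\tag{$\varphi_2$}
\begin{split}
&\forall x_1\big(\exists x_2\,\mathit{hor}(x_1x_2)\wedge\exists x_2\,\mathit{ver}(x_1x_2)\big)\wedge{}\\
&\Eq(\mathit{hor};X',X)\wedge\Eq(\mathit{hor};Y,Y)\wedge\Eq(\mathit{ver};X,X)\wedge\Eq(\mathit{ver};Y',Y).
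\end{split}
\end{equation}
For $\mathcal R\subseteq\mathcal T^2$, let $\delta_{\mathcal R}$ abbreviate $\bigvee_{(t,t')\in\mathcal R}(p_t(x_1)\wedge p_{t'}(x_2))$. The third conjunct gives each element one tile, and requires elements with different tiles to differ in a coordinate, which $d$ selects:
\begin{equation}\tag{$\varphi_3$}
\begin{split}
&\forall x_1\bigvee_{t}\Big(p_t(x_1)\wedge\bigwedge_{t'\ne t}\neg p_{t'}(x_1)\Big)\wedge{}\\
&\Neq_2\big(\delta_{\ne}\wedge d(x_1x_2);X,X\big)\wedge\Neq_2\big(\delta_{\ne}\wedge\neg d(x_1x_2);Y,Y\big).
\end{split}
\end{equation}
The last two impose the adjacency constraints and the initial word:
\begin{gather}
\forall x_1x_2\big((\mathit{hor}(x_1x_2)\to\delta_{\mathcal H})\wedge(\mathit{ver}(x_1x_2)\to\delta_{\mathcal V})\big),\tag{$\varphi_4$}\\
\begin{split}
&\exists x_1o_0(x_1)\wedge\bigwedge_{i<q}\forall x_1\big(o_i(x_1)\to p_{t_i}(x_1)\big)\wedge{}\\
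&\bigwedge_{i<q-1}\forall x_1x_2\big(o_i(x_1)\wedge\mathit{hor}(x_1x_2)\to o_{i+1}(x_2)\big).
\end{split}\tag{$\varphi_5$}
\end{gather}
The sentence $\varphi$ has at most $h+2$ variables and is computable in polynomial time.

\begin{lemma}\label{lem:tile}
If the instance has a solution, then $\varphi$ has a finite model. If $\varphi$ has a model, then the instance has a solution.
\end{lemma}
\begin{proof}
Let $T$ be a solution. Take an $h$-arithmetic structure over $[N_h]^2$. Store the two coordinates in $X,Y$ and their successors modulo $N_h$ in $X',Y'$. Interpret $\mathit{hor}$ and $\mathit{ver}$ as the successor relations of the torus, $p_t$ as $T^{-1}(t)$, and $o_i$ as $\{(i,0)\}$. Let $d$ hold of the pairs whose first coordinates differ. The property expressed by each conjunct now holds, so the structure expands to a model of $\varphi$.

Conversely, let $\fA\models\varphi$. By $\varphi_1$, positions are well defined. By $\varphi_1$ and $\varphi_2$, an element at $(i,j)$ has a $\mathit{hor}$-successor at $(i{+}1,j)$ and a $\mathit{ver}$-successor at $(i,j{+}1)$, modulo $N_h$. Hence every position is occupied. By $\varphi_3$, all elements at $(i,j)$ carry the same tile, which we call $T(i,j)$. By $\varphi_4$, the map $T$ respects $\mathcal H$ and $\mathcal V$. By $\varphi_5$, the word $t_0\cdots t_{q-1}$ occurs at horizontally consecutive positions. A translate of $T$ is therefore a solution.
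\end{proof}

Taking $h=\ell-2$, and translating the forward sentences of Lemmas~\ref{lem:gamma} and~\ref{lem:tile} into fluted ones, we obtain:

\begin{theorem}\label{th:lower}
Fix $\ell\ge3$. The finite and general satisfiability problems for $\FL^\ell$ without equality are $(\ell{-}2)$-\NExp-hard. Moreover, this language has finitely satisfiable sentences of size polynomial in $n$ whose models all have at least $\tow(\ell{-}2,n)$ elements.
\end{theorem}

Together with Theorem~\ref{th:upper}, this gives our main result.

\begin{theorem}\label{th:main}
For every $\ell\ge3$, the finite and general satisfiability problems for each of $\FL^\ell$, $\FLC^\ell$ and $\FLPC^\ell$, with or without equality, are $(\ell{-}2)$-\NExp-complete.
\end{theorem}

Without equality, $\AF^\ell$ contains $\FL^\ell$, has the finite model property, and has its satisfiability problem in $(\ell{-}2)$-\NExp{} for $\ell\ge3$ \cite{bkp23}. Theorem~\ref{th:lower} therefore settles this language too.

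\begin{corollary}\label{cor:af}
For every $\ell\ge3$, the (finite) satisfiability problem for $\AF^\ell$ without equality is $(\ell{-}2)$-\NExp-complete.
\end{corollary}

\section{Discussion}

Since $\FLPC^2$ is \NExp-complete \cite{koj}, the complexity of $\FLPC^\ell$ is now known for every $\ell\ge2$. The third variable leaves the complexity class unchanged, and each further variable adds exactly one exponential. At no level do equality, threshold counting or periodic counting raise the class. In particular, the exponential cost of variable reduction is unavoidable above three variables: by Theorem~\ref{th:main} and the non-deterministic time hierarchy theorem, for $\ell\ge3$ there is no polynomial-time reduction from satisfiability for $\FL^{\ell+1}$ to satisfiability for $\FLPC^\ell$.

The lower bound passes to every extension of $\FL^\ell$. The upper bound is more specific. Lemma~\ref{lem:thin} recolours the pairs leaving each element independently of all other pairs, which is possible because the fluted type of $bc$ does not constrain the binary relations on $cb$. We leave two questions open.
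\begin{enumerate}
\item With equality, satisfiability for $\AF^\ell$ is in $(\ell{-}1)$-\NExp{} \cite{bkp24}, and it is $(\ell{-}2)$-\NExp-hard by Theorem~\ref{th:lower}. What is its exact complexity?
\item For finitely satisfiable normal-form $\FLPC^3$-sentences we obtained models of size $2^{O(\size\varphi^3)}$. Does $2^{O(\size\varphi)}$ suffice?
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{auy} A.~V. Aho, J.~D. Ullman and M.~Yannakakis. On notions of information transfer in VLSI circuits. In \emph{STOC 1983}, pages 133--139.
\bibitem{bj} B.~Bednarczyk and R.~Jaakkola. Towards a model theory of ordered logics: expressivity and interpolation. In \emph{MFCS 2022}.
\bibitem{bkp23} B.~Bednarczyk, D.~Kojelis and I.~Pratt-Hartmann. On the limits of decision: the adjacent fragment of first-order logic. In \emph{ICALP 2023}. arXiv:2305.03133.
\bibitem{bkp24} B.~Bednarczyk, D.~Kojelis and I.~Pratt-Hartmann. The adjacent fragment and Quine's limits of decision. arXiv:2409.01231, 2024.
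\bibitem{bgg} E.~B\"orger, E.~Gr\"adel and Y.~Gurevich. \emph{The Classical Decision Problem}. Springer, 1997.
\bibitem{cv} R.~Cole and U.~Vishkin. Deterministic coin tossing with applications to optimal parallel list ranking. \emph{Information and Control}, 70(1):32--53, 1986.
\bibitem{ding} Y.~Ding. Preservation and definability for the fluted fragment. arXiv:2607.12970, 2026.
\bibitem{ebk} P.~van Emde Boas and D.~Kruyswijk. A combinatorial problem on finite abelian groups III. Report, Mathematisch Centrum, Amsterdam, 1969.
\bibitem{koj} D.~Kojelis. On homogeneous models of fluted languages. In \emph{CSL 2025}, LIPIcs 326, article 9. arXiv:2411.19084.
\bibitem{mesh} R.~Meshulam. An uncertainty inequality and zero subsums. \emph{Discrete Mathematics}, 84:197--200, 1990.
\bibitem{ph21} I.~Pratt-Hartmann. Fluted logic with counting. In \emph{ICALP 2021}, LIPIcs 198, article 141.
\bibitem{pst} I.~Pratt-Hartmann, W.~Szwast and L.~Tendera. The fluted fragment revisited. \emph{Journal of Symbolic Logic}, 84(3):1020--1048, 2019. arXiv:1812.06440.
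\bibitem{purdy} W.~C. Purdy. Fluted formulas and the limits of decidability. \emph{Journal of Symbolic Logic}, 61(2):608--620, 1996.
\bibitem{quine} W.~V. Quine. On the limits of decision. In \emph{Proceedings of the 14th International Congress of Philosophy}, volume III, pages 57--62, 1969.
\bibitem{yan} M.~Yannakakis. Expressing combinatorial optimization problems by linear programs. \emph{Journal of Computer and System Sciences}, 43(3):441--466, 1991.
\end{thebibliography}

\appendix
\section{Preliminaries}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:nf}]
While the sentence contains a quantifier, select an innermost quantified subformula $\exists_{[n^{+p}]}x_{k+1}\,\chi$, where $k\le\ell$. Replace it by $q(x_1,\dots,x_k)$, with $q$ fresh, and record the two conjuncts
\[
\forall^\ell\big(q\to\exists_{[n^{+p}]}\chi\big),\qquad\forall^\ell\big(\neg q\to\neg\exists_{[n^{+p}]}\chi\big),
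\]
in which all variable indices of $q$ and $\chi$ are increased by $\ell-k$. These conjuncts say that $q$ is equivalent to the subformula it replaces. Every structure has exactly one expansion satisfying them, so the step preserves satisfiability over each domain. When no quantifier is left, the sentence has become a Boolean combination $\beta$ of proposition letters. As domains are non-empty, $\beta$ is equivalent to $\forall^\ell(\top\to\exists_{[0^{+0}]}\neg\beta)$. The conjunction of this sentence with the recorded conjuncts has the form~\eqref{eq:nf}. There is one step for each quantifier, so the procedure runs in polynomial time.
\end{proof}

\end{document}
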